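\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,stmaryrd,cmll}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathsf U}
\newcommand{\cp}{\mathsf{c\oc p}}
\newcommand{\wb}{\wn\mathsf b}
\newcommand{\ww}{\wn\mathsf w}
\newcommand{\lo}{\multimap}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\cod}[1]{\underline{#1}}
\newcommand{\B}{\mathbf B}
\newcommand{\Str}{\mathbf S}
\newcommand{\N}{\mathbf N}
\newcommand{\Conf}{\mathbf{Conf}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\FPp}{\mathbf{FP}/\mathsf{poly}}
\newcommand{\PR}{\mathbf{PR}}
\newcommand{\map}{\mathsf{map}}
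\newcommand{\drop}{\mathsf{drop}}
\newcommand{\Ack}{\mathrm{Ack}}

\title{Non-wellfounded parsimonious proofs beyond finite expandability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acclavio, Curzi and Guerrieri characterised $\FP$ and $\FPp$ by progressing non-wellfounded proofs of parsimonious linear logic. They assume that proofs are finitely expandable and that quantifiers are instantiated by linear formulas only. We show that without finite expandability the regular proofs capture exactly the primitive recursive functions. Both polynomial characterisations persist under a strictly weaker assumption, which allows infinitely many cuts on a branch. Outputs are read up to padding, which we prove to be unavoidable. Soundness rests on an evaluation procedure that removes the exponentials one rank at a time.

We also show that, without the restriction on quantifiers, every function provably total in Peano arithmetic is representable.
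\end{abstract}

\maketitle

\section{Introduction}

A non-wellfounded proof can be read as a program with a possibly infinite text. A progressing condition makes the program total, and regularity makes its text finite. Further global conditions can then bound its running time. This approach to implicit complexity is due to Curzi and Das, who captured polynomial time~\cite{CD22} and its non-uniform version~\cite{CD23} in systems based on safe recursion.

Parsimonious logic, introduced by Mazza~\cite{Maz15} and studied with Terui~\cite{MT15}, reads the formula $\oc A$ of linear logic as a type of streams. A stream can be popped or discarded, but it cannot be duplicated. Acclavio, Curzi and Guerrieri gave a non-wellfounded calculus for this reading~\cite{ACG23}. The main theorem of their paper~\cite{ACG24} states that its regular progressing proofs characterise $\FP$, and its weakly regular ones $\FPp$. The theorem has two further hypotheses. Proofs must be \emph{finitely expandable}: no branch contains infinitely many cuts or absorptions. Instantiation must be \emph{linear}: the witness of an existential rule contains no exponential.

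\subsection*{Contributions}
Our main result removes finite expandability. It uses two notions from Definition~\ref{def:conditions}. Being \emph{finitely absorbing} limits absorptions only, and puts no limit on cuts. Being \emph{quasi-regular} means being regular except for the choice of stream entries from a finite set. We write $\PR$ for the class of primitive recursive functions on binary strings.

\begin{theorem}\label{thm:main}
Up to padding of the output, the progressing coderivations with linear instantiation represent exactly the following classes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & finitely absorbing & no further condition\\ \hline
regular & $\FP$ & $\PR$\\
quasi-regular & $\FPp$ & functions with primitive recursively bounded output length
\end{tabular}
\end{center}
The weakly regular ones represent all functions.
\end{theorem}

The two systems of the left column strictly contain those of~\cite{ACG24}, so this column strengthens the soundness theorem proved there. Our proof does not use that theorem. The right column shows what happens when absorptions may recur.

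The reference to padding is necessary. With linear instantiation, the length of the output depends only on the lengths of the inputs (Proposition~\ref{prop:length}). The completeness theorem of~\cite{ACG24}, whose encoding returns the whole tape of a machine, must therefore also be read up to padding.

The second result concerns the other hypothesis. It is observed in~\cite{ACG24} that unrestricted instantiation gives exponential growth. It gives much more.

\begin{theorem}\label{thm:PA}
With unrestricted instantiation, every function provably total in Peano arithmetic is represented by a regular, progressing, finitely expandable coderivation.
\end{theorem}

In particular, parsimonious polymorphism is not confined to primitive recursion.\footnote{We recall primitive recursion being suggested by Mazza as the strength of unrestricted parsimonious polymorphism, but we cannot give a precise reference.} Theorem~\ref{thm:PA} is only a lower bound: we do not determine the exact class.

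The results relate to earlier work as follows.
\begin{itemize}
\item \emph{Recursion without contraction.} Primitive recursion is also the strength of Dal Lago's linear higher-order recursion~\cite{DL05} and of the affine cyclic proofs of Kuperberg, Pinault and Pous~\cite{KPP21}. These systems recurse on inductive data, and their bounds do not directly apply to streams of higher-order entries. A more liberal iterator makes a linear calculus exceed primitive recursion~\cite{AFFM10}. Our calculus has no primitive iterator.
\item \emph{Techniques.} We use interaction nets~\cite{Laf90}, the acyclicity criterion~\cite{DR89}, and a list-based variant of the relational semantics of~\cite{ACG23}. Eliminating exponentials by decreasing rank is a standard strategy (compare~\cite{MT15}). The new ingredient is an ordinal weight that survives the elimination of a rank. Theorem~\ref{thm:PA} adapts the polymorphic state passing of O'Hearn and Reynolds~\cite{OR00} to a setting where procedures cannot be duplicated.
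\end{itemize}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes the calculus and the notion of representability. Section~\ref{sec:nets} describes the evaluation procedure, and Section~\ref{sec:sound} bounds its cost. Section~\ref{sec:complete} proves completeness. Section~\ref{sec:PA} treats unrestricted instantiation.

\section{Preliminary notions}\label{sec:prelim}

\subsection{Coderivations}
Formulas are built from $X$, $X^\perp$, $1$ and $\bot$ by $\otimes$, $\parr$, $\oc$, $\wn$, $\forall$ and $\exists$, and $A\lo B$ stands for $A^\perp\parr B$. The calculus of~\cite{ACG24} has the usual one-sided rules of second-order multiplicative linear logic, together with weakening, absorption and conditional promotion:
\[
\frac{\Gamma}{\Gamma,\wn A}\ \ww\qquad\qquad
\frac{\Gamma,A,\wn A}{\Gamma,\wn A}\ \wb\qquad\qquad
\frac{\Gamma,A\qquad \wn\Gamma,\oc A}{\wn\Gamma,\oc A}\ \cp
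\]
A \emph{coderivation} is a possibly infinite tree of rules, and a \emph{derivation} is a finite one. Instantiation is linear everywhere except in Section~\ref{sec:PA}.

Cut elimination has the usual principal steps, and commutes a cut with any rule other than cut and $\cp$. There are three exponential steps.
\begin{itemize}
\item Against $\ww$, a $\cp$ is erased and $\wn\Gamma$ is weakened.
\item Against $\wb$, the two premises of a $\cp$ are cut with $A^\perp$ and $\wn A^\perp$, and $\Gamma$ is absorbed into $\wn\Gamma$.
\item Against a context formula of another $\cp$, the left premises are cut together, and so are the right premises.
\end{itemize}

A \emph{thread} follows an occurrence of $\oc A$ upwards through contexts, and from the conclusion of a $\cp$ to its right premise. A coderivation is \emph{progressing} if each infinite branch carries a thread that is principal in infinitely many $\cp$ rules.

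A \emph{call} of $\D$ is a subcoderivation rooted at the left premise of a $\cp$. Deleting all calls from a coderivation leaves its \emph{surface}. By the \emph{surfaces of $\D$} we mean its own surface and those of all its calls.

\begin{definition}\label{def:conditions}
A tree is \emph{regular} if it has finitely many distinct subtrees. A coderivation is
\begin{itemize}
\item \emph{weakly regular} if it has finitely many distinct calls;
\item \emph{quasi-regular} if it is weakly regular and its surfaces are regular;
\item \emph{finitely absorbing} if each of its surfaces contains finitely many $\wb$ rules.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:inclusion}
Regular coderivations are quasi-regular. In a progressing, finitely expandable coderivation, every infinite branch ends in a chain of right premises of $\cp$ rules~\cite[Section~4]{ACG24}. By K\"onig's lemma, each surface is then a finite tree with finitely many such chains attached. So both systems of~\cite{ACG24} lie in the left column of Theorem~\ref{thm:main}. The coderivation $H_1$ in Lemma~\ref{lem:clocks} shows that the inclusions are strict.
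\end{remark}

\subsection{Denotations}
A \emph{point} is a finite term built by pairing from a constant $*$ and infinitely many atoms. Lists are nested pairs ending in $*$. The \emph{denotation} $\den\D$ is a set of tuples of points, with one component for each formula of the conclusion. It consists of the tuples that have a finite justification by the following clauses.
\begin{itemize}
\item An axiom has all tuples $(t,t)$, and a cut composes relations.
\item The rules $\otimes$, $\parr$ and $\wb$ pair the two active components. The rules $1$, $\bot$ and $\ww$ add the component $*$. Quantifier rules change nothing.
\item A $\cp$ has the tuple $(*,\dots,*)$. It also has the componentwise pairing of any tuple of its left premise with any tuple of its right premise.
\end{itemize}
Every cut elimination step preserves denotations. For the exponential steps, this is because $*$ matches only the first clause for $\cp$ and a pair matches only the second. The other steps are immediate.

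\subsection{Representability}
We write coderivations as linear $\lambda$-terms when convenient. Let
\[
\B=\forall X.\,X\otimes X\lo X\otimes X,\qquad
\Str[A]=\oc(\B\lo A\lo A)\lo A\lo A,\qquad \Str=\forall X.\Str[X].
\]
The two bits are encoded by the two derivations of $\B$ with atomic axioms. A string is encoded as
\[
\cod{b_1\cdots b_n}=\lambda c\,z.\ c_1\,\cod{b_1}\,(\cdots(c_n\,\cod{b_n}\,z)\cdots),
\]
where $c_1,\dots,c_n$ are popped from $c$ in this order by $\wb$, and the remainder of $c$ is weakened.

\begin{definition}
A coderivation $\D$ of $\Str[A_1]\lo\cdots\lo\Str[A_m]\lo\Str$ \emph{computes} $g$ if, for all strings $\vec x$, the application $\D\,\cod{\vec x}$ reduces in finitely many steps to a cut-free derivation with denotation $\den{\cod{g(\vec x)}}$. It \emph{represents} $f$ (up to padding) if it computes some $g$ with $g(\vec x)\in 0^*\,1\,f(\vec x)\,1\,0^*$ for all $\vec x$.
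\end{definition}

As in~\cite{ACG24}, the formulas $A_i$ are arbitrary. Comparing denotations lets us ignore the order of rules in the result. Reduction to $\cod{g(\vec x)}$ itself is a special case, so our upper bounds cover the definition of~\cite{ACG24}.

\begin{lemma}\label{lem:adequacy}
With or without linear instantiation, $\D$ computes $g$ if and only if $\den{\D\,\cod{\vec x}}=\den{\cod{g(\vec x)}}$ for all $\vec x$.
\end{lemma}
\begin{proof}
One direction is invariance. For the other, justify some point of $\den{\D\,\cod{\vec x}}$. Replace the subcoderivations that the justification does not visit by open leaves, with empty denotation. This gives a finite derivation with nonempty denotation.

Cut elimination terminates on it. Indeed, as in~\cite{ACG24}, each step lexicographically decreases the number of $\cp$ rules, the size, and the total size of the subderivations rooted at cuts. Let $\mathcal E$ be a normal form, justify a point of $\den{\mathcal E}$, and call the visited rules \emph{live}. Open leaves are not live, and the premises of a live rule other than $\cp$ are live.

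A topmost live cut would have premises ending in rules other than cut, so it would be reducible. Hence there is no live cut. Since $\Str$ contains neither $\oc$ nor $\exists$, the subformula property excludes a live $\cp$. So all of $\mathcal E$ is live, and it has no cuts or open leaves. The same steps therefore reduce $\D\,\cod{\vec x}$ to $\mathcal E$, and invariance applies.
\end{proof}

The \emph{shape} of a formula is obtained by replacing its maximal exponential-free subformulas by a self-dual symbol $\bullet$ and deleting the remaining quantifiers. Its \emph{rank} is the nesting depth of its exponentials. Substituting an exponential-free formula for a variable changes neither.

\begin{proposition}\label{prop:length}
If $\D$ has linear instantiation and computes $g$, then $|g(\vec x)|$ depends only on the lengths $|x_1|,\dots,|x_m|$.
\end{proposition}
\begin{proof}
Interpret the shape $\bullet$ by a singleton, other multiplicative shapes by products, and exponential shapes by sets of lists. Interpret the rules as before, except that a multiplicative rule of shape $\bullet$ produces the unique point. Since substitution preserves shapes, this interpretation is also invariant under cut elimination. It identifies the two bits, so its value on $\D\,\cod{\vec x}$ depends only on the input lengths. Its value on the cut-free result is a single point, containing a list of length $|g(\vec x)|$.
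\end{proof}

For example, no such $\D$ computes the deletion of leading zeros exactly.

\section{Nets and rank elimination}\label{sec:nets}

\subsection{Systems of agents}
A \emph{net} is a finite graph of cells joined by wires, with some free ports. The cells are as follows.
\begin{itemize}
\item The cells $\otimes$, $\parr$ and $\wb$ have two premises and a conclusion. The premises of $\wb$ are its \emph{head} and its \emph{tail}.
\item The cells $1$, $\bot$ and $\ww$ have only a conclusion.
\item An \emph{agent} has conclusions $\wn\Gamma$, its \emph{doors}, and a conclusion $\oc A$, its \emph{output}.
\end{itemize}
Wires are typed by shapes. Axioms and cuts are just wires, a \emph{cut} being a wire between two conclusions. Nets must be \emph{acyclic}: however we disconnect one premise of each $\parr$ and each $\wb$, no cycle remains. A derivation with agents among its leaves gives a net in the usual way, quantifier rules being dropped.

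Each agent $s$ comes with a relation $\den s$ on points. To obtain the denotation of a net, label its wires by points so that binary cells pair their premises, nullary cells carry $*$, and each agent $s$ carries a tuple of $\den s$. Then read the free ports.

\begin{definition}
A \emph{system} is a set of agents. Each agent $s$, with conclusions $\wn\Gamma,\oc A$, has an \emph{unfolding} $\U(s)$. This is a net over the same agents with free ports $\wn\Gamma,A,\oc A$, the last two being its \emph{head} and \emph{tail}. We require that $\U(s)$ stays acyclic when a $\otimes$ joins its head and tail, and that
\begin{equation}\label{eq:fix}
\den s=\{(*,\dots,*)\}\cup\{(\vec\gamma,(a,l))\mid(\vec\gamma,a,l)\in\den{\U(s)}\}.
\end{equation}
The system has \emph{rank at most $r$} if all wires of all unfoldings do.
\end{definition}

We use three reductions.
\begin{itemize}
\item A cut between $\otimes$ and $\parr$ is replaced by two wires.
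\item If the output of $s$ is cut against a $\wb$, we \emph{fire} $s$. Both cells are replaced by $\U(s)$, whose head and tail take over the wires at the head and tail of the $\wb$.
\item If the output of $s$ is cut against a $\ww$, we \emph{erase} $s$, leaving a $\ww$ at each door.
\end{itemize}
They preserve denotations by~\eqref{eq:fix}. They also preserve acyclicity. For firing, note that an agent connects all its conclusions, so replacing it by an acyclic net creates no cycle. What remains is a multiplicative step.

\subsection{Normalising the highest rank}\label{sec:high}
Fix a system of rank at most $r\ge1$. Call a wire \emph{high} if it has rank $r$, and \emph{low} if it has smaller rank. We consider nets of rank at most $r$ whose high free ports, if any, are $\wn$-shapes.

First reduce all high multiplicative cuts. No high multiplicative cell then remains. Indeed, going down from such a cell we meet only cells of the same kind, since the head of a $\wb$ is low and its tail is exponential. By acyclicity we would reach a high multiplicative cut.

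The high wires now form disjoint \emph{chains}. A chain starts at an output or a free port, runs through some $\wb$ cells from conclusion to tail, and ends at a door or a $\ww$. If it starts at the output of $a$, its $\wb$ cells are \emph{pending} for $a$. If it also ends at a door of $b$, then $b$ is the \emph{parent} of $a$. By acyclicity, the agents form a forest. Its roots are the agents with a low output and those whose chain ends at a $\ww$.

We follow each firing by the high multiplicative steps that it enables. Firing $a$ changes the forest only at $a$, because the head of $\U(a)$ is low. The new agents and the former children of $a$ become roots, or children of new agents, or children of the parent of $a$. At most one of them is of the last kind, and its chain passes through the tail of $\U(a)$.

An agent is \emph{finished} if neither it nor any of its ancestors has a pending cell. \emph{High normalisation} repeatedly fires an unfinished agent that is a root or has a finished parent. Finished agents stay finished. Once all are finished, it erases the trees whose root is cut against a $\ww$. We prove termination in Section~\ref{sec:sound}, fixing the order of the choices there.

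If $r=1$, all outputs are high, so no agent survives. If $r\ge2$ and the free ports are low, every remaining high wire joins an output directly to a door, and every remaining root has a low output. We then \emph{contract} each tree $T$ into a single agent, called a \emph{compound}. Its output is that of the root, its doors are the low doors of its members, and $\den T$ is the denotation of the tree. Contraction preserves denotations and acyclicity.

To obtain $\U(T)$, replace the root of $T$ by its unfolding, apply high normalisation, and contract. Equation~\eqref{eq:fix} holds for $T$. If the output carries $*$, so do the doors of the root, and inductively all doors. If it carries a pair, we use~\eqref{eq:fix} for the root and invariance. Thus, provided high normalisation terminates, \emph{the compounds form a system of rank at most $r-1$}.

\subsection{Evaluating a coderivation}\label{sec:eval}
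Let $\D$ be progressing and quasi-regular. We associate with it a finite graph $\G$. For each coderivation that is $\D$ or a call of $\D$, the distinct subtrees of its surface are vertices, with an edge to each of their premises. A $\cp$ vertex also has an edge to the root of each call that occurs at it.

No call occurs inside itself, for otherwise some branch would enter left premises infinitely often and carry no infinite thread. So each closed walk of $\G$ lies within one surface, and repeating it gives an infinite branch of $\D$.

\begin{lemma}\label{lem:cycles}
Each strongly connected component of $\G$ that has an edge is a simple cycle containing a $\cp$. The principal formulas of the $\cp$ rules on this cycle lie on one thread.
\end{lemma}
\begin{proof}
Repeat a closed walk forever. The resulting branch has a progressing thread, so the walk contains a $\cp$ vertex $v$. The conclusion of a $\cp$ has only one $\oc$-formula. Hence the thread starting at the principal formula of $v$ follows the whole walk and is principal at each $\cp$ on it. This applies to every closed walk from $v$. A thread enters at most one premise of a rule, so there is only one walk from $v$ to its first return.
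\end{proof}

Consequently $\G$ has only polynomially many paths of length at most $n$.

The \emph{system of $\D$} has as agents the $\cp$ rules of $\D$, named by their addresses, each with the denotation of its subcoderivation. To form $\U(s)$, take the two premises of $s$ and cut each branch off at its first $\cp$, which becomes an agent. Then join $\Gamma$ to $\wn\Gamma$ by $\wb$ cells. This net has bounded size, since each cycle of $\G$ contains a $\cp$. It can be computed with an \emph{oracle} that gives the vertex of $\G$ at each address. For regular $\D$, the oracle is a finite automaton.

Suppose $\D$ computes $g$. Choose $r\ge1$ bounding the ranks of the formulas in $\D$ and in the input types. The application $\D\,\cod{\vec x}$ gives a net of size linear in the input. By cutting against a $\otimes$, split its conclusion into two free ports, of shapes $\wn\bullet$ and $\bullet$. Apply high normalisation at ranks $r,r-1,\dots,1$ in turn, passing to compounds between rounds. The result is a net without agents whose denotation is that of $\cod{g(\vec x)}$.

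Now view its wires as unknowns and its cells as equations. The denotation consists of the instances of the most general solution, which unification finds in polynomial time. Up to renaming, this solution is the most general point of $\cod{g(\vec x)}$, from which we read $g(\vec x)$.

The number $r$ does not depend on the input. It remains to find conditions on systems that bound high normalisation and are inherited by compounds.

\section{Soundness}\label{sec:sound}

\subsection{The primitive recursive bound}
We write ordinals below $\omega^\omega$ as polynomials in $\omega$ with coefficients in $\mathbb N$. They are added and multiplied as polynomials, and ordered by eventual dominance.

We use the following classical fact~\cite{Tai61}, which relativises to an oracle. Let $\varphi$ and $\mu$ be primitive recursive, with $\mu$ taking values below $\omega^k$ for a fixed $k$. Then the least $t$ with $\mu(\varphi^{t+1}(x))\ge\mu(\varphi^t(x))$ is a primitive recursive function of $x$.

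\begin{definition}
A system is \emph{weighted} if, for some constants $L$ and $d$, each agent $s$ has a \emph{level} $\ell(s)\le L$ and a nonzero \emph{weight} $w(s)$ of degree less than $d$, such that $\U$, $\ell$ and $w$ are primitive recursive in the oracle and the following holds.
\begin{itemize}
\item[(W)] The agents of $\U(s)$ have level at most $\ell(s)$. Those of level $\ell(s)$ have total weight at most $w(s)$. If this total equals $w(s)$, the tail of $\U(s)$ is the output of an agent of level $\ell(s)$.
\end{itemize}
For a finite set $Z$ of agents, put $\|Z\|=\sum_{a\in Z}\omega^{d\,\ell(a)}w(a)$.
\end{definition}

The system of $\D$ is weighted. Take $w(s)=1$, and let $\ell(s)$ be the number of components of $\G$ reachable from $s$. By Lemma~\ref{lem:cycles}, at most one agent of $\U(s)$ lies in the component of $s$, and its output is the tail. All other agents have smaller level.

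\begin{lemma}\label{lem:prnorm}
In a weighted system, high normalisation terminates and is primitive recursive in the oracle.
\end{lemma}
\begin{proof}
Choose an agent $a$ as in the procedure, with $n$ pending cells, and fire it. As long as equality holds in (W) and pending cells remain, fire the agent at the tail. After at most $n$ firings, either one inequality in (W) was strict, or the last agent at the tail is finished.

In both cases the total weight of the unfinished agents of level $\ell(a)$ has decreased. No agent of higher level has been added. So $\|Z\|$ has decreased, where $Z$ is the set of unfinished agents. Since $\|Z\|<\omega^{d(L+1)}$, the fact above applies.
\end{proof}

Taking the largest level among its members does not suffice to weight a compound. When it fires, a compound may hand its members of largest level over to a new compound, which may do the same again. We measure this process as follows. A member of a tree $T$ is \emph{visible} if none of its ancestors has a larger level. Let $\nu(T)=\|Z\|$, where $Z$ is the set of visible members.

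\begin{lemma}\label{lem:visible}
Replace a member $a$ of a tree $T$ by its unfolding, and let $T'$ be any of the trees that arise from $T$. Then $\nu(T')\le\nu(T)$. If equality holds, then either $T'$ contains the parent of $a$, or $a$ is the root of $T$ and the output of the root of $T'$ is the tail of $\U(a)$.
\end{lemma}
\begin{proof}
Let $j$ be the largest level among $a$ and its ancestors. Those of them that have level $j$ are visible in $T$.

Consider a visible member of $T'$ of level at least $j$. If it is new, its level is $j=\ell(a)$. If it is old, it was visible in $T$, because the only ancestors it can have lost are $a$ and ancestors of $a$. By (W), at each level $\ge j$ the visible weight of $T'$ is therefore at most that of $T$. If it is smaller at level $j$, then $\nu(T')<\nu(T)$.

Suppose it is equal at level $j$. Then $T'$ contains all ancestors of $a$ of level $j$. Moreover, if $\ell(a)=j$, equality holds in (W) and $T'$ contains the agent of level $j$ at the tail of $\U(a)$. At least one of these two situations occurs, which gives the stated alternative.

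In either situation, let $b$ be a member of $T'$ that is new or was a descendant of $a$. The path from $b$ to the root contains an agent of level $j$, so $b$ is invisible if $\ell(b)<j$. All other members keep their ancestors. Thus no visible weight is gained below level $j$, and $\nu(T')\le\nu(T)$.
\end{proof}

\begin{lemma}\label{lem:prcomp}
The compounds of a weighted system form a weighted system.
\end{lemma}
\begin{proof}
Let $\ell(T)$ be the largest level of a member of $T$, and let $W(T)$ be the total weight of the members of that level. Put
\[
w(T)=\omega^{d(L+1)}\,W(T)^2+\nu(T).
\]
This has degree less than $d(L+3)$. Unfoldings are primitive recursive by Lemma~\ref{lem:prnorm}, so it remains to check (W).

While $\U(T)$ is computed, no level above $\ell(T)$ appears, and the total weight at level $\ell(T)$ never increases. So the compounds $T_1,\dots,T_q$ of level $\ell(T)$ in $\U(T)$ satisfy $\sum_i W(T_i)\le W(T)$.

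If $q\ne1$ or $W(T_1)<W(T)$, then $\sum_iW(T_i)^2<W(T)^2$. The $\nu$-terms have degree less than $d(L+1)$, so $\sum_iw(T_i)<w(T)$.

Otherwise, apply Lemma~\ref{lem:visible} to each step leading from $T$ to $T_1$. We get $\nu(T_1)\le\nu(T)$, and hence $w(T_1)\le w(T)$. Suppose equality holds. Then the first step, which unfolds the root, gives a tree whose output is the tail. This output is low, so its root is not fired again, and the later steps keep that root. Thus the output of $T_1$ is the tail of $\U(T)$.
\end{proof}

\subsection{The polynomial bound}
The size of a net includes the codes of its agents, and time is measured relative to the oracle.

\begin{definition}
A system is \emph{graded} if its agents have \emph{grades} in a fixed finite linear order, and each free door of each $\U(s)$ is the conclusion of a $\wb$ cell. Each agent $s$ must also be of one of two kinds.
\begin{itemize}
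\item \emph{Transient.} All agents of $\U(s)$ have smaller grade than $s$, and $\U(s)$ is computable in time polynomial in $|s|$.
\item \emph{Steady.} Apart from the $\wb$ cells at its doors, $\U(s)$ has two disjoint parts. The \emph{body} is attached to the heads of these cells and to the head of $\U(s)$, and its agents have smaller grade. The \emph{rest} is attached to the tails, and consists of wires, $\ww$ cells and at most one agent. This agent, the \emph{successor}, is steady, has no larger grade, and has the tail of $\U(s)$ as its output. The unfoldings of $s$ and of its first $n$ successors are computable in time polynomial in $|s|+n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:initial}
If $\D$ is also finitely absorbing, the net of $\D\,\cod{\vec x}$ is a net over a graded system that depends only on $\D$.
\end{lemma}
\begin{proof}
Call a $\cp$ rule \emph{early} if some $\wb$ lies above it in the same surface. The grade of a $\cp$ rule is the largest number of early rules and left premises of $\cp$ on a path going up from it, the rule itself included. Grades are bounded: a path crosses boundedly many surfaces, each with boundedly many early rules.

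The early rules are the transient agents. The steady agents are the finite trees of non-early rules, joined output to door at any rank, and graded by the maximum over their members. In particular, a single non-early rule is a steady agent.

To unfold such a tree, unfold its root and fire each other member once. The left premises form the body. The right premises form a net with exponential free ports, no $\wb$ cells, and only non-early agents. Reduce its multiplicative cuts of positive rank. Arguing as in Section~\ref{sec:high}, the remaining multiplicative cells have rank $0$. They form components without free ports, which we move to the body. The agents form a forest. After erasing the trees cut against a $\ww$, at most one tree is left, and its output is the tail. This is the successor. Equation~\eqref{eq:fix} holds as it does for compounds.

Each member of the $n$-th successor is reached from an original member by crossing $n$ rules $\cp$ in a surface. This is a path of length $O(n)$ in $\G$. There are polynomially many such paths, which gives the time bound.
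\end{proof}

\begin{lemma}\label{lem:polynorm}
In a graded system, high normalisation takes polynomial time.
\end{lemma}
\begin{proof}
We argue by induction on the largest grade in the net. The body of a steady agent has only low ports, so it can be normalised separately. We postpone this for all bodies created.

Call a cell \emph{primary} if it belongs to the given net, or to the unfolding of a transient agent fired outside the bodies. All transient agents outside the bodies are primary. Each fires at most once, and produces only smaller grades. Since there are finitely many grades, the total size $P$ of the primary cells is polynomial.

Firing a steady agent moves a $\wb$ from its output to each of its doors. This does not increase the number of $\wb$ cells on any path to a root. So every such path carries at most $P$ of them.

When a primary steady agent is chosen, its ancestors are finished. It and its successors therefore fire only for the cells then pending, of which there are at most $P$. Hence the work outside the bodies takes polynomial time. It creates polynomially many bodies, of polynomial size and smaller grade, to which the induction hypothesis applies.
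\end{proof}

\begin{lemma}\label{lem:polycomp}
The compounds of a graded system form a graded system.
\end{lemma}
\begin{proof}
Grade a compound $T$ lexicographically by $(g_1,g_2)$. Here $g_1$ is the largest grade of a member, and $g_2$ is the largest grade of a transient member, or $-\infty$ if there is none. Every unfolding puts a $\wb$ on every door. So each member fires at least once during the computation of $\U(T)$, and each door of $T$ receives a $\wb$.

Suppose all members are steady. Then each fires exactly once. Their bodies, normalised and contracted, form the body of $\U(T)$, whose compounds have first component below $g_1$. After erasing, their successors form at most one tree, rooted at the successor of the root. So $T$ is steady. Its first $n$ unfoldings are assembled from those of its members, in polynomial time by Lemma~\ref{lem:polynorm}.

Suppose some member is transient. A compound in $\U(T)$ that arises inside the body of a steady agent has first component below $g_1$. Any other has first component at most $g_1$. Its transient members stem from unfoldings of transient members of $T$, so its second component is below $g_2$. Thus $T$ is transient, with the time bound again given by Lemma~\ref{lem:polynorm}.
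\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If a coderivation in one of the four systems of Theorem~\ref{thm:main} computes or represents a function, that function lies in the corresponding class.
\end{theorem}
\begin{proof}
Removing padding takes linear time, so it suffices to treat the computed function $g$. Run the procedure of Section~\ref{sec:eval}.

By Lemmas~\ref{lem:prnorm} and~\ref{lem:prcomp}, $g$ is primitive recursive in the oracle. If $\D$ is regular, this gives $g\in\PR$. In general the oracle takes finitely many values. A function primitive recursive in a bounded oracle has a primitive recursive bound, by induction on its definition.

If $\D$ is finitely absorbing, Lemmas~\ref{lem:initial}--\ref{lem:polycomp} give polynomial time relative to the oracle. If $\D$ is regular, this gives $g\in\FP$. In general, only addresses of polynomial length are queried. By Lemma~\ref{lem:cycles}, $\D$ has polynomially many nodes at such addresses, and listing their vertices gives polynomial advice.
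\end{proof}

\section{Completeness}\label{sec:complete}

Equations between terms mean equality of denotations, which suffices by Lemma~\ref{lem:adequacy}. For closed terms $t_i$, let $\langle t_0,t_1,\dots\rangle$ be the chain of $\cp$ rules with these calls. It denotes the finite lists whose $i$-th entry lies in $\den{t_i}$. We write $\oc t$ for $\langle t,t,\dots\rangle$.

For closed $t:A\lo B$, a constant chain of $\cp$ rules gives $\map\,t:\oc A\lo\oc B$, and $\map\,t\,\langle t_0,t_1,\dots\rangle=\langle t\,t_0,t\,t_1,\dots\rangle$. The rules $\wb$ and $\ww$ pop and discard streams.

\subsection{Clocks}
Let $G$ be a coderivation of $\wn A^\perp,\oc A$, read as a function on streams. Define $G^\uparrow$ by the cyclic proof
\[
G^\uparrow\;=\;
\frac{\ \overline{A^\perp,A}\qquad
\dfrac{G:\ \wn A^\perp,\oc A\qquad G^\uparrow:\ \wn A^\perp,\oc A}{\wn A^\perp,\oc A}\ \mathsf{cut}\ }{\wn A^\perp,\oc A}\ \cp
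\]
where the cut feeds the output of $G$ to $G^\uparrow$. Thus $G^\uparrow\langle t_0,t_1,\dots\rangle$ starts with $t_0$ and continues as $G^\uparrow(G\langle t_1,t_2,\dots\rangle)$.

If $G$ is regular and progressing, so is $G^\uparrow$, since the new cycle carries the thread of $\oc A$. If $G$ is finitely absorbing and has no $\wb$ in its own surface, the same holds for $G^\uparrow$.

Fix a closed term $h:C\lo C$ that is regular, progressing and finitely absorbing. Let $\Sigma=\oc\oc(C\lo C)$. A \emph{clock for} $T:\mathbb N\to\mathbb N$ is a progressing closed term of type $\Sigma$ equal to $\langle\oc h^{T(0)},\oc h^{T(1)},\dots\rangle$. The entries of such a stream are streams, so there is a derivation $\drop:\Sigma\lo\Sigma$ that pops one entry and discards it.

Let $\Ack$ be Ackermann's function:
\[
\Ack(0,i)=i+1,\quad \Ack(k+1,0)=\Ack(k,1),\quad \Ack(k+1,i+1)=\Ack(k,\Ack(k+1,i)).
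\]
Each unary primitive recursive function is bounded by some $\Ack(k,\cdot)$.

\begin{lemma}\label{lem:clocks}
For every $k$, the following clocks exist:
\begin{enumerate}
\item a regular, finitely absorbing clock for $i\mapsto\binom ik$;
\item a regular clock for some $T\ge\Ack(k,\cdot)$;
\item a weakly regular clock for any strictly increasing $T$ with $T(0)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\eta=\map(\lambda f.\,h\circ f)$, $H_0=\map\,\eta$ and $H_{k+1}=H_k^\uparrow$. By induction on $k$ and $i$, the term $H_k$ applies $\eta$ exactly $e_k(i)$ times to the $i$-th entry, where
\[
e_0(i)=1,\qquad e_{k+1}(0)=0,\qquad e_{k+1}(i+1)=e_{k+1}(i)+e_k(i).
\]
So $e_k(i)=\binom ik$, and $H_k(\oc\oc\,\mathsf{id})$ is the required clock.

(2) Put $G_0=\drop$ and $G_{k+1}=\drop\circ\drop\circ G_k^\uparrow$. Then $G_k$ selects the entries at certain positions $m_k(0),m_k(1),\dots$, with $m_0(i)=i+1$. The positions selected by $G_k^\uparrow$ satisfy $\mu(0)=0$ and $\mu(i+1)=1+m_k(\mu(i))$, and we have $m_{k+1}(i)=\mu(i+2)$. Since $\mu(1)\ge1$, induction on $k$ and $i$ gives $m_k(i)\ge\Ack(k,i)$. Apply $G_k$ to the clock $H_1(\oc\oc\,\mathsf{id})$ for the identity.

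(3) Take an infinite branch of $\cp$ rules whose calls are axioms. Between the $i$-th and the next, insert $T(i+1)-T(i)-1$ cuts with $\drop$. This selects the positions $T(i)$. Apply it to the clock for the identity.
\end{proof}

\subsection{Machines}\label{sec:machines}
Consider a one-tape Turing machine with an extra read-only track. This track holds an infinite bit sequence $\alpha$, running leftwards from the initial head position. On input $x$, the machine eventually leaves $1f(x)1$ on an otherwise blank tape, and then idles.

Encode the contents of a cell, including the state if the head is there, by a tensor $Q$ of copies of $\B$. Every function between tuples of bits, including copying and erasing, is definable without exponentials~\cite{MaT03}. A configuration is a word of cells, encoded like a string at the type
\[
\Conf=\forall X.\,\oc(Q\lo X\lo X)\lo X\lo X.
\]
The empty word is definable, and so is prefixing a cell, by popping one entry.

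A step turns $w_1\cdots w_n$ into $w'_0\cdots w'_{n+1}$. Here $w'_i=\delta(w_{i-1},w_i,w_{i+1})$ for a fixed rule $\delta$, with cells outside the word taken to be the blank $\square$. In addition, the next bit $a$ of $\alpha$ is written on the extra track of $w'_0$. The head cannot reach this cell earlier. The step is performed by the term
\begin{align*}
\mathsf{step}\ w\ a=\Lambda X.\lambda c\,z.\ &\mathsf{let}\ c_0::c_1::c'=c\ \mathsf{in}\\
&\mathsf{let}\ (m,y)=w\,[(Q\otimes Q)\otimes X]\ (\map\,\tau\,c')\ ((\square,\square),z)\ \mathsf{in}\\
&\mathsf{let}\ (o_0,o_1)=\varphi(m,a)\ \mathsf{in}\ c_0\,o_0\,(c_1\,o_1\,y),
\end{align*}
where
\[
\tau\ e\ u\ ((u',u''),y)=\bigl((u,u'),\ e\ \delta(u,u',u'')\ y\bigr)
\qquad\text{and}\qquad
\varphi((w_1,w_2),a)=(w'_0,w'_1).
\]
Indeed, the word is processed from $w_n$ down to $w_1$, remembering two cells, and reading $w_i$ produces $w'_{i+1}$. All instantiations are linear.

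Let $C=\Conf\otimes\oc\B$, and let $h:C\lo C$ pop one bit and apply $\mathsf{step}$.

\begin{theorem}[Completeness]\label{thm:complete}
Each function in one of the classes of Theorem~\ref{thm:main} is represented in the corresponding system.
\end{theorem}
\begin{proof}
We treat unary $f$. Several arguments are read in turn in the same way, with separator cells between them. Suppose a machine computes $f(x)$ within $T(|x|+n_0)$ steps, for a constant $n_0$, and let $\kappa$ be a clock for $T$.

Take the input at type $\Str[\Conf\otimes\Sigma]$. Apply it to the constant stream of the function that prefixes a bit to the word and applies $\drop$ to the clock. Start from the empty word and $\drop^{n_0}\kappa$. This yields the word $x$ and a stream whose first entry is $\oc h^{T(|x|+n_0)}$.

Pop twice to obtain $h^{T(|x|+n_0)}$, and discard both remainders. Prefix the initial state to the word, pair it with $\langle\cod{\alpha_0},\cod{\alpha_1},\dots\rangle$, and apply this iterate. Finally, discard the remaining advice. Use $\map$ to turn each cell into a bit, namely $1$ exactly when its symbol is $1$. The result lies in $0^*1f(x)10^*$.

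It remains to choose $\alpha$ and the clock.
\begin{itemize}
\item For $\FP$ and $\PR$, take $\alpha$ constant and use clocks (1) and (2) respectively. Every polynomial in $n$ is bounded by some $\binom{n+n_0}k$.
\item For $\FPp$, let $\alpha$ list the advice strings in order, in a self-delimiting code, and use clock (1). The stream $\alpha$ is quasi-regular and finitely absorbing.
\item For arbitrary $f$, let $\alpha$ list all values of $f$ in order, and use clock (3). If the output length has a primitive recursive bound, so does the time needed to look up a value. Then clock (2) suffices, and the coderivation is quasi-regular.\qedhere
\end{itemize}
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together prove Theorem~\ref{thm:main}.

\section{Unrestricted instantiation}\label{sec:PA}

We now allow arbitrary witnesses, but use only constant chains of $\cp$ rules. The aim is to reuse higher-order functions without contraction. We store their code in streams that are passed around as state, and hide the growing type of this state under a quantifier.

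\subsection{Specifications}
A \emph{value} is a set of points. Application and pairing of values are given by
\[
R\cdot S=\{b\mid (a,b)\in R\text{ for some }a\in S\}\qquad\text{and}\qquad R\times S,
\]
and $\oc R$ is the set of lists over $R$. A \emph{specification} is a set of values. We put $1=\{\{*\}\}$ and
\begin{gather*}
U\otimes V=\{R\times S\mid R\in U,\ S\in V\},\qquad \oc U=\{\oc R\mid R\in U\},\\
U\lo V=\{R\mid R\cdot S\in V\text{ for all }S\in U\}.
\end{gather*}
Quantifiers are read as intersections and unions. They may range over specifications, or over numerical and functional indices. Erasing the indices gives a formula.

Since variables occur exactly once, terms act compositionally on values. Popping $\oc R$ gives $R\times\oc R$, and discarding it gives $\{*\}$. So the linear typing rules, popping, discarding, and promotion of closed terms are sound for this reading. ``Closed'' refers to term variables only. When we say that a term has a specification, we mean one term that works for all values of the free variables and indices.

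Let $\N=\forall X.\,\oc(X\lo X)\lo X\lo X$, with numerals encoded like strings, and let $\N(n)=\{\den{\cod n}\}$. Given a closed term in $\bigcap_i(P(i)\lo P(i+1))$, the numeral $\cod n$ applied to its promotion takes $P(0)$ to $P(n)$. Successor is definable. Iterating it at $\N\otimes\N$ duplicates a numeral.

\subsection{Code in a state}
Let $\tau_0=\mathbb N$, and let $\tau_{j+1}$ be the set of functions from $\tau_j$ to $\tau_j$. For $j\ge1$ and $f\in\tau_j$, we define the specification $\A_j(U;f)$ of \emph{code for $f$ in the state $U$}. We abbreviate $U[f]=U\otimes\oc\A_j(U;f)$, and set
\begin{align*}
\A_1(U;f)&=\bigcap_n\bigl(U\otimes\N(n)\lo U\otimes\N(f\,n)\bigr),\\
\A_{j+1}(U;F)&=\bigcap_{E}\ \bigcap_{f\in\tau_j}\A_j\bigl((U\otimes E)[f];\,F f\bigr).
\end{align*}
Write $U\Vdash f$ if some closed term has specification $\A_j(U;f)$.

Say that $V'$ \emph{lends} $V$ if some closed term has specification $V'\lo V\otimes(V\lo V')$. Lending is transitive, and a tensor lends each of its factors. If there are closed maps in both directions between two specifications, each lends the other.

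\begin{lemma}\label{lem:loan}
Let $f\in\tau_j$ with $j\ge1$.
\begin{enumerate}
\item If $V'$ lends $V$, there is a closed term in $\A_j(V;f)\lo\A_j(V';f)$.
\item $V[f]\Vdash f$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $j$. For (1) with $j=1$, borrow the state, run the code, and give the state back.

Next, (1) implies (2) at the same $j$. Put $Y=V[f]$. Unfolding the definition, $\A_j(Y;f)$ is an intersection of specifications $\A_1(Y^*;g)$, where $Y^*$ is a tensor with leftmost factor $Y$. Given a state in $Y^*$ and a numeral, pop an element of $\A_j(V;f)$ from the stream in $Y$. The stream is constant, so the state is unchanged. As $Y$ lends $V$, part (1) converts this element to $\A_j(Y;f)$. Instantiate it to $\A_1(Y^*;g)$ and run it.

Finally, we prove (1) at $j+1$. Let $t\in\A_{j+1}(V;F)$. Given $E$ and $f$, put $Y=(V'\otimes E)[f]$. We must produce an element of $\A_j(Y;Ff)$.

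Put $E'=V\lo Y$. Since $Y$ lends $V$, there is a closed map $Y\lo V\otimes E'$. Application is a closed map in the other direction, so $V\otimes E'$ lends $Y$. By (2) and (1) at $j$, there is a closed term $c$ in $\A_j(V\otimes E';f)$.

It follows that $Y$ lends $(V\otimes E')[f]$: convert the state and add $\oc c$; on return, discard the stream and convert back. Now $t$, instantiated at $E'$, lies in $\A_j((V\otimes E')[f];Ff)$. Part (1) at $j$ converts it to $\A_j(Y;Ff)$. The construction is uniform in $E$ and $f$.
\end{proof}

\begin{lemma}\label{lem:closure}
The functionals $f$ with $U\Vdash f$ are closed under application with result in some $\tau_j$, $j\ge1$. They include the identity of each $\tau_{j+1}$ and are closed under composition in $\tau_{j+1}$, for $j\ge1$. They include the successor and, for $j\ge0$, the iterator
\[
I_{j+2}(F)(f_j)\cdots(f_1)(n)=F^{n+1}(f_j)\cdots(f_1)(n),
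\]
where $F\in\tau_{j+1}$ and $f_i\in\tau_i$. For $j=0$, this reads $I_2(F)(n)=F^{n+1}(n)$.
\end{lemma}
\begin{proof}
The successor leaves the state untouched. For application, suppose $U\Vdash F$ and $U\Vdash f$. Then $U\otimes1\Vdash f$, so $U$ lends $(U\otimes1)[f]$ by promoting the closed code. Instantiating the code for $F$ at $E=1$ and using Lemma~\ref{lem:loan} gives $U\Vdash Ff$.

By definition, to prove $U\Vdash F$ it suffices to prove $(U\otimes E)[f]\Vdash Ff$ uniformly in $E$ and $f$. By Lemma~\ref{lem:loan}, this larger state has closed code for $f$, and for everything that $U$ has closed code for. Together with application, this gives identities and composition.

It also reduces the claim for $I_{j+2}$ to the following. If $U$ has closed code for $F,f_j,\dots,f_1$, then
\[
U\Vdash\ n\mapsto F^{n+1}(f_j)\cdots(f_1)(n).
\]
For $j=0$, duplicate $n$ and iterate the closed code for $F$ at the type $U\otimes\N$.

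For $j\ge1$, let
\[
P(i)=\bigcup_E\ E\otimes(E\lo1)\otimes\oc\A_j(U\otimes E;F^if_j).
\]
Taking $E=1$ gives a closed term in $P(0)$. For the step from $P(i)$ to $P(i+1)$, unpack $(e,k,s)$ with witness $E$, and put
\[
E'=E\otimes\oc\A_j(U\otimes E;F^if_j).
\]
The state $U\otimes E'$ lends both $U$ and $(U\otimes E)[F^if_j]$. So it has closed code for $F$ and for $F^if_j$, and hence a closed code $c$ for $F^{i+1}f_j$. Repack with witness $E'$, using the pair $(e,s)$, the eraser that applies $k$ and discards the stream, and $\oc c$. This step is a closed term independent of $i$, so it can be promoted and iterated.

Given a state $u\in U$ and a numeral $n$, duplicate $n$ and iterate $n+1$ times to obtain $(e,k,s)\in P(n+1)$, with some witness $E$. By Lemma~\ref{lem:loan} and application, the state $(U\otimes E)[F^{n+1}f_j]$ has closed code for $F^{n+1}(f_j)\cdots(f_1)$. Run this code on $((u,e),s)$ and the other copy of $n$. Then discard the returned stream, erase the $E$-component with $k$, and return the $U$-component with the result.
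\end{proof}

\subsection{The fast-growing hierarchy}
For ordinals below $\varepsilon_0$, now with ordinary ordinal arithmetic, let
\[
F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{n+1}(n),\qquad F_\lambda(n)=F_{\lambda[n]}(n).
\]
In Cantor normal form, $(\alpha+\omega^{\beta+1})[n]=\alpha+\omega^\beta(n+1)$, and $(\alpha+\omega^\beta)[n]=\alpha+\omega^{\beta[n]}$ for limit $\beta$.

Every function provably total in Peano arithmetic is computable in time $F_\alpha(|x|+n_0)$, for some $\alpha<\varepsilon_0$ and some constant $n_0$~\cite[Chapter~4]{SW12}. The description of $F_\alpha$ by iterators that we use below is classical, and goes back to Schwichtenberg.

\begin{proof}[Proof of Theorem~\ref{thm:PA}]
For $j\ge1$ and $\alpha<\varepsilon_0$, define $\Phi_j^\alpha\in\tau_{j+1}$ along the Cantor normal form by
\[
\Phi_j^0=\mathrm{id},\qquad \Phi_j^{\alpha+\omega^\beta}=\Phi_{j+1}^\beta(I_{j+1})\circ\Phi_j^\alpha.
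\]
Then $\Phi_j^{\alpha+1}=I_{j+1}\circ\Phi_j^\alpha$. For limit $\lambda$ we have
\[
\Phi_j^\lambda(f_j)\cdots(f_1)(n)=\Phi_j^{\lambda[n]}(f_j)\cdots(f_1)(n).
\]
This follows by induction on $\lambda=\alpha+\omega^\beta$, for all $j$ at once. If $\beta$ is a successor, it is the definition of $I_{j+2}$. If $\beta$ is a limit, it is the induction hypothesis for $\beta$ at $j+1$.

Hence $\Phi_1^\alpha(F_0)=F_\alpha$, and Lemma~\ref{lem:closure} gives $1\Vdash F_\alpha$. So a closed term of type $\N\lo\N$ sends each $\cod n$ to $\cod{F_\alpha(n)}$.

Now take a machine for $f$ that runs in time $F_\alpha(|x|+n_0)$, with $h$ and $C$ as in Section~\ref{sec:machines}. Read the input at type $\Str[\Conf\otimes\N]$, obtaining the word $x$ and the numeral $|x|+n_0$. Apply $F_\alpha$ to the numeral, instantiate the result at $C$, and apply it to $\oc h$. Conclude as in Theorem~\ref{thm:complete}, with constant advice. Every infinite branch ends in a constant chain of $\cp$ rules, so the coderivation is regular, progressing and finitely expandable.
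\end{proof}

\section{Conclusion and future work}

With linear instantiation, Theorem~\ref{thm:main} determines the strength of regular progressing parsimonious proofs with no further hypothesis. It also shows that polynomial time tolerates recurring cuts, as long as absorptions do not recur. Two questions remain.

\subsection*{Unrestricted instantiation}
Proofs built from constant chains can be read in second-order linear logic, so they compute only functions provably total in second-order arithmetic. Theorem~\ref{thm:PA} gives Peano arithmetic as a lower bound, and we have not closed this gap. Our construction indexes each type by a state. Extending it to System~F in the obvious way would require quantifying over such families of types, which the calculus cannot do. We suspect that the lower bound is exact.

\subsection*{Exact outputs}
Proposition~\ref{prop:length} shows that linear instantiation constrains output lengths. It would be interesting to know which length functions occur in each system. This would characterise the functions computed without padding.

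\end{document}
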